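# A short proof that the 1-Poincaré inequality, Semmes pencils and the AM-Poincaré inequality are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand-Cartagena, Eriksson-Bique, Korte and Shanmugalingam proved that, in a complete doubling space, the 1-Poincaré inequality is equivalent to the existence of Semmes pencils and to the AM-Poincaré inequality. They deduced that $BV=BV_{AM}$ and $N^{1,1}=N^{1,1}_{AM}$. We give a short proof of the whole theorem from the definitions. It rests on one elementary mollifier estimate, used three times, and one Hahn–Banach separation.

## 1. The theorem

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel measure with $0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for all open balls $B$. Hence closed bounded sets are compact and the Lebesgue differentiation theorem holds. Write $f_B$ for the mean of $f$ over $B$. For measurable $u:X\to\mathbb R$ put
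$$\operatorname{osc}(u,B)=\frac1{\mu(B)^2}\int_B\int_B|u(x)-u(y)|\,d\mu(x)\,d\mu(y).$$
This lies between $|u-u_B|_B$ and $2|u-u_B|_B$, and is infinite if $u$ is not integrable on $B$.

**Moduli.** All curves are compact and rectifiable. Let $\Gamma$ be a family of nonconstant curves.

- $\operatorname{Mod}_1\Gamma$ is the infimum of $\|\rho\|_1$ over Borel $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$.
- $\operatorname{AM}\Gamma$ is the infimum of $\liminf_i\|\rho_i\|_1$ over sequences of Borel $\rho_i\ge0$ with $\liminf_i\int_\gamma\rho_i\,ds\ge1$ for all $\gamma\in\Gamma$.

Thus $\operatorname{AM}\le\operatorname{Mod}_1$. Two facts are immediate for both moduli. The curves having a subcurve in a given null family form a null family. Almost every curve has zero length in a given Borel null set $N$ (take $\rho=\infty\cdot\chi_N$).

**Sobolev spaces.** A Borel function $g\ge0$ is an *upper gradient* of $u$ if $|u(\gamma(a))-u(\gamma(b))|\le\int_\gamma g\,ds$ for every curve $\gamma:[a,b]\to X$. It is a *1-weak*, or *AM-weak*, upper gradient if this holds for $\operatorname{Mod}_1$-a.e., or AM-a.e., curve. The spaces $N^{1,1}$ and $N^{1,1}_{AM}$ consist of the $u\in L^1$ having a representative with an integrable weak upper gradient $g$ of the respective kind. The norm is $\|u\|_1+\inf\|g\|_1$.

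**BV spaces.** A sequence of Borel functions $g_i\ge0$ is an *AM-bound* of $u$ if AM-a.e. curve $\gamma$, parametrized by arc length, satisfies
$$|u(\gamma(s))-u(\gamma(t))|\le\liminf_i\int_{\gamma|_{[s,t]}}g_i\,ds\qquad\text{for a.e. }s<t.\tag{1}$$
Changing $u$ on a $\mu$-null set does not affect this property. Martio's variation $\|D_{AM}u\|$ is the infimum of $\liminf_i\|g_i\|_1$ over AM-bounds [Ma]. Miranda's variation $\|Du\|$ is the infimum of $\liminf_i\|g_i\|_1$, where $g_i$ is a 1-weak upper gradient of a locally Lipschitz function $u_i$ and $u_i\to u$ in $L^1_{\rm loc}$ [Mi]. The spaces $BV_{AM}$ and $BV$ consist of the $u\in L^1$ whose respective variation is finite.

**Riesz kernels.** Put $k(x,x)=0$ and
$$k(x,w)=\frac{d(x,w)}{\mu(B(x,d(x,w)))},\qquad R_{xy}(w)=k(x,w)+k(y,w).$$
Write $AB_{xy}=B(x,A\,d(x,y))\cup B(y,A\,d(x,y))$.

**Theorem** ([DEKS, Theorem 3.10]). *The following are quantitatively equivalent.*

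**(i)** *1-Poincaré inequality. There are $C,\lambda\ge1$ such that, for every ball $B$ of radius $r$, every measurable $u$ and every upper gradient $g$ of $u$,*
$$\operatorname{osc}(u,B)\le Cr\,g_{\lambda B}.$$

**(ii)** *Semmes pencils. There is $A\ge1$ such that for all $x\ne y$ there is a probability measure $\sigma$ on a family of curves from $x$ to $y$, each of length at most $A\,d(x,y)$, with*
$$\int\Big(\int_\gamma g\,ds\Big)\,d\sigma(\gamma)\le A\int_{AB_{xy}}g\,R_{xy}\,d\mu\qquad\text{for all Borel }g\ge0.\tag{2}$$

**(iii)** *AM-Poincaré inequality. There are $C,\lambda\ge1$ such that, for every ball $B$ of radius $r$, every measurable $u$ and every AM-bound $(g_i)$ of $u$,*
$$\operatorname{osc}(u,B)\le Cr\liminf_i\,(g_i)_{\lambda B}.$$

*If these hold, then $\|D_{AM}u\|\le\|Du\|\le C'\|D_{AM}u\|$ for all $u\in L^1_{\rm loc}$, so $BV=BV_{AM}$. Moreover $N^{1,1}=N^{1,1}_{AM}$, with comparable norms.*

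The proof occupies Sections 3–6. The appendix checks that other readings of the definitions give the same theorem. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $C_\mu$ and on the constants in the hypothesis in force.

## 2. Previous proofs, and what is new

The implication (ii)⇒(i) is due to Semmes [Se]. The converse was proved independently in [DEKS] and by Fässler and Orponen [FO]. The proof in [FO] uses max-flow/min-cut, metric currents and the Paolini–Stepanov decomposition. The proof in [DEKS] uses Keith's modulus estimate [Ke] and a minimax theorem. Caputo and Cavallucci [CC, Appendix A] extended the characterization to $p>1$. The survey [Ca, §3.1] sketches the minimax argument starting from Heinonen's pointwise estimate [He, Theorem 9.5].

The statements involving AM are due to [DEKS]. In 2026, Ambrosio, Pasqualetto and Shanmugalingam [APS] identified several notions of BV isometrically, including notions based on the AM-modulus, without doubling or Poincaré assumptions. That stronger result refines the test-plan theory of [AD]. For pencils and the Poincaré inequalities, [APS, §6] reproduces the proof of [DEKS] and corrects a typo in the definition of AM-bounds. In (1) we measure exceptional parameters by arc length, as Martio does.

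What is new here is the proof, which removes every specialized theorem used in [DEKS].

| Step | [DEKS] | Here |
|---|---|---|
| Finding a cheap curve | Keith's modulus theorem | Lemma 1, integrated over one shortest curve |
| Building the pencil | Minimax theorem and a weak* limit | Separation of two cones |
| Exceptional endpoints in (1) | Density sets and Borel–Cantelli | An average over two annuli |
| Proving (iii) | Weak* limit of $g_i\mu$, maximal theorem, Hajłasz's embedding for $M^{1,q}$ with $q<1$ | Fatou and Tonelli |
| $BV=BV_{AM}$ | Partitions of unity, Martio's theorem that the AM-variation is a measure | Lemma 1 and Fatou |
| $N^{1,1}=N^{1,1}_{AM}$ | The Hakkarainen–Kinnunen–Lahti–Lehtelä theorem on absolutely continuous variation | One upper gradient shared by a sequence of mollifications |

Beyond basic measure theory, we use only the Arzelà–Ascoli, Hahn–Banach, Riesz representation and Lebesgue differentiation theorems. Quasiconvexity and the pointwise Riesz estimate are proved along the way.

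Several ideas are borrowed. Obtaining a pencil by duality from one cheap curve for each weight is the idea of [DEKS]. Weighted distance functions and the integration of Riesz potentials are classical; see [He]. Mollifying a function that satisfies a Poincaré inequality is as in [FHK]. Quasiconvexity is a theorem of Semmes; see [HKST, Theorem 8.3.2].

## 3. The mollifier

For $u\in L^1_{\rm loc}$ define, on $X\times(0,\infty)$,
$$U(z,r)=\frac{\int u\,\varphi_{z,r}\,d\mu}{\int\varphi_{z,r}\,d\mu},\qquad \varphi_{z,r}(w)=(r-d(z,w))_+ .$$

**Lemma 1.** *If $h:=d(z,z')+|r-r'|\le r/4$, then*
$$|U(z',r')-U(z,r)|\lesssim\frac hr\operatorname{osc}(u,B(z,2r)).$$

*Proof.* Let $B=B(z,2r)$, $\varphi=\varphi_{z,r}$ and $\varphi'=\varphi_{z',r'}$. Let $m,m'$ be the integrals of $\varphi,\varphi'$. Both functions vanish off $B$ and are at least $r/4$ on $B(z,r/2)$. Also $|\varphi-\varphi'|\le h$ and $\varphi\le r$. Hence $m,m'\gtrsim r\mu(B)$ and $|m-m'|\le h\mu(B)$. Therefore
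$$\psi:=\frac{\varphi'}{m'}-\frac\varphi m=\frac{\varphi'-\varphi}{m'}+\frac{(m-m')\varphi}{mm'}$$
satisfies $|\psi|\lesssim h\chi_B/(r\mu(B))$. Since $\int\psi\,d\mu=0$, we have $U(z',r')-U(z,r)=\int(u-u_B)\psi\,d\mu$, and the estimate follows. ∎

In particular $U$ is locally Lipschitz. If $z(t)$ and $r(t)>0$ are 1-Lipschitz in $t$, then for a.e. $t$,
$$\Big|\frac d{dt}U(z(t),r(t))\Big|\lesssim\frac{\operatorname{osc}\big(u,B(z(t),2r(t))\big)}{r(t)}.\tag{3}$$

## 4. The Poincaré inequality gives pencils

We prove slightly more than (ii). Let $K_{xy}(w)=k(e,w)$, where $e$ is whichever of $x,y$ is nearer to $w$, with $e=x$ in case of a tie. Clearly $K_{xy}\le R_{xy}$.

**Proposition 2.** *Assume* (i). *Then* (ii) *holds with $K_{xy}$ in place of $R_{xy}$, and with $\sigma$ a Radon measure on a compact family of curves.*

*Proof.* Fix $x\ne y$ and put $D=d(x,y)$.

**Step 1: quasiconvexity.** Fix $\varepsilon,M>0$. Let $v(z)\in[0,\infty]$ be the infimal length of a curve, possibly constant, from $\{d(x,\cdot)\le\varepsilon\}$ to $z$. The function $u=\min(v,M)$ has upper gradient $1$, and it is lower semicontinuous by Arzelà–Ascoli. By (i), $\operatorname{osc}(u,B(z,2r))\lesssim r$ for all $z$ and $r$.

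Integrate (3) along $\{x\}\times[s,4D]$ and $\{y\}\times[s,4D]$, and apply Lemma 1 to $(x,4D)$ and $(y,4D)$. This gives
$$|U(x,s)-U(y,s)|\le QD\qquad(0<s<4D),$$
where $Q$ depends only on the doubling and Poincaré constants.

Now $U(x,s)=0$ for $s\le\varepsilon$, and $u(y)\le\liminf_{s\to0}U(y,s)$ by lower semicontinuity. So $u(y)\le QD$. Take $M>QD$ and let $\varepsilon\to0$. Arzelà–Ascoli gives a curve from $x$ to $y$ of length at most $QD$. The same holds for every pair of points.

**Step 2: thickening a shortest curve.** By Arzelà–Ascoli there is a shortest curve $\beta:[0,\ell]\to X$ from $x$ to $y$, parametrized by arc length. Its subcurves are also shortest, so Step 1 gives
$$\ell\le QD,\qquad |s-t|\le Q\,d(\beta(s),\beta(t)).$$
Put $\delta(w)=\operatorname{dist}(w,\{x,y\})$. For $0<t<\ell$ put $\delta_t=\delta(\beta(t))\in(0,\ell/2]$ and $B_t=B(\beta(t),\delta_t/2)$. Define a measure $\nu$ on $X$, of total mass $\ell$, by
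$$\nu(g)=\int g\,d\nu:=\int_0^\ell g_{B_t}\,dt .$$

Let $u$ be continuous with upper gradient $g$. Along the path $t\mapsto(\beta(t),\delta_t/(4\lambda))$, the right side of (3) is $\lesssim g_{B_t}$ by (i). At the two ends of this path, $U$ tends to $u(x)$ and $u(y)$. Hence, with $1\le C_0\lesssim1$,
$$|u(x)-u(y)|\le C_0\,\nu(g).\tag{4}$$

The density of $\nu$ at $w$ is $\int_0^\ell\chi_{B_t}(w)\,\mu(B_t)^{-1}dt$. To bound it, suppose $w\in B_t$, and let $e$ be the nearer of $x,y$ to $w$. Then
$$d(w,\beta(t))<\delta_t/2<\delta(w)<3\delta_t/2<QD .$$
So $w\in QB_{xy}$ and $B(e,\delta(w))\subset7B_t$, whence $\mu(B_t)\gtrsim\mu(B(e,\delta(w)))$. Moreover, the set of $t$ with $w\in B_t$ has diameter at most $2Q\delta(w)$. Therefore
$$\nu(g)\lesssim\int_{QB_{xy}}g\,K_{xy}\,d\mu\qquad\text{for all Borel }g\ge0.\tag{5}$$

**Step 3: a cheap curve for each weight.** Put $L=2C_0$. Let $\Gamma$ be the set of $L\ell$-Lipschitz maps $\gamma:[0,1]\to X$ with $\gamma(0)=x$ and $\gamma(1)=y$. It is compact in the uniform metric. Write $Tf(\gamma)=\int_0^1f(\gamma(t))\,dt$.

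Let $f\ge0$ be bounded and continuous on $X$, so that $Tf\in C(\Gamma)$. For $a>\nu(f)/\ell$ put
$$u(z)=\inf\Big\{\int_\gamma(f+a)\,ds:\ \gamma\text{ joins }x\text{ to }z\Big\}.$$
This function is Lipschitz by Step 1, vanishes at $x$, and has upper gradient $f+a$. By (4), $u(y)\le C_0(\nu(f)+a\ell)<La\ell$. So some curve $\gamma$ from $x$ to $y$ satisfies
$$\int_\gamma f\,ds+a\operatorname{length}(\gamma)<La\ell .$$
Its length lies in $[\ell,L\ell]$. Parametrized with constant speed, it belongs to $\Gamma$, and $\ell\,Tf(\gamma)\le\int_\gamma f\,ds<La\ell$. Letting $a\downarrow\nu(f)/\ell$ gives
$$\min_\Gamma\big(\ell\,Tf-L\nu(f)\big)\le0.\tag{6}$$

**Step 4: separation.** As $f$ varies, the functions $\ell\,Tf-L\nu(f)$ form a convex cone in $C(\Gamma)$. By (6), it misses the open convex cone of strictly positive functions. By Hahn–Banach, some nonzero continuous functional is nonpositive on the first cone and nonnegative on the second. By the Riesz theorem it is, after normalization, a Radon probability measure $\sigma$ on $\Gamma$. Thus
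$$\ell\int Tf\,d\sigma\le L\,\nu(f).$$
Both sides are integrals of $f$ against finite Borel measures on $X$, so the inequality extends to all Borel $g\ge0$.

The metric speed $|\dot\gamma|(t)\le L\ell$ is a Borel function of $(\gamma,t)$. Hence $\int_\gamma g\,ds=\int_0^1g(\gamma(t))|\dot\gamma|(t)\,dt$ is Borel in $\gamma$ and is at most $L\ell\,Tg(\gamma)$. So
$$\int\Big(\int_\gamma g\,ds\Big)\,d\sigma\le L^2\nu(g),$$
and (5) finishes the proof. ∎

## 5. Pencils give both Poincaré inequalities

**Lemma 3.** *Let $u$ be measurable, let $g_i\ge0$ be Borel, and let $A\ge1$. Suppose that for a.e. pair $x\neq y$,*
$$|u(x)-u(y)|\le A\liminf_i\int_{AB_{xy}}g_iR_{xy}\,d\mu .$$
*Then $\operatorname{osc}(u,B)\lesssim r\liminf_i\,(g_i)_{3AB}$ for every ball $B$ of radius $r$.*

*Proof.* If $s/2\le d(x,w)<s$, then $B(w,s)\subset B(x,4d(x,w))$, so $k(x,w)\le C_\mu^2\,s/\mu(B(w,s))$. For $w\in3AB$ we have $B\subset B(w,4Ar)$. Summing over the annuli with $s=2^{-j}\cdot4Ar$, $j\ge0$, gives
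$$\int_Bk(x,w)\,d\mu(x)\lesssim r\qquad(w\in3AB).$$
For $x,y\in B$ we have $AB_{xy}\subset3AB$. Average the hypothesis over $B\times B$. Fatou and Tonelli give
$$\operatorname{osc}(u,B)\le\frac{2A}{\mu(B)}\liminf_i\int_{3AB}g_i(w)\int_Bk(x,w)\,d\mu(x)\,d\mu(w)\lesssim r\liminf_i\,(g_i)_{3AB}.\qquad∎$$

**(ii)⇒(i).** Integrate $|u(x)-u(y)|\le\int_\gamma g\,ds$ against $\sigma$, and apply Lemma 3 with $g_i=g$.

**(iii)⇒(i).** If $g$ is an upper gradient of $u$, the constant sequence $g_i=g$ is an AM-bound of $u$.

**(i)⇒(iii).** Let $(g_i)$ be an AM-bound of $u$. We may assume that $u$ is Borel. The same sequence bounds every truncation of $u$, so by monotone convergence we may also assume $|u|\le M$.

Let $\Gamma_0$ be the AM-null family on which (1) fails, and let $\varepsilon>0$. Choose $(\rho_i)$ admissible for $\Gamma_0$ with $\liminf_i\|\rho_i\|_1<\varepsilon$. Passing to a subsequence of $(\rho_i)$, assume $\|\rho_i\|_1<\varepsilon$ for all $i$. Put $G_i=g_i+2M\rho_i$.

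Fix Lebesgue points $x\ne y$ of $u$, and let $0<\tau<d(x,y)/4$. For $e\in\{x,y\}$ put $S_e=\{w:\tau<d(e,w)<2\tau\}$, and define
$$h_\tau=\frac1\tau\sum_{e\in\{x,y\}}|u-u(e)|\,\chi_{S_e}.$$
We claim that *every* curve $\gamma$ from $x$ to $y$ satisfies
$$|u(x)-u(y)|\le\int_\gamma h_\tau\,ds+\liminf_i\int_\gamma G_i\,ds.\tag{7}$$

If $\gamma\in\Gamma_0$, the last term is at least $2M$, so (7) holds. Otherwise parametrize $\gamma$ by arc length. Each set $I_e=\gamma^{-1}(S_e)$ has measure at least $\tau$, because $t\mapsto d(e,\gamma(t))$ is 1-Lipschitz and takes every value in $(\tau,2\tau)$. By (1), for a.e. $(s,t)\in I_x\times I_y$,
$$|u(x)-u(y)|\le|u(x)-u(\gamma(s))|+|u(\gamma(t))-u(y)|+\liminf_i\int_\gamma g_i\,ds .$$
Averaging over $I_x\times I_y$ proves (7).

Integrate (7) against the measure $\sigma$ of Proposition 2. By Fatou,
$$|u(x)-u(y)|\le A\int h_\tau K_{xy}\,d\mu+A\liminf_i\int_{AB_{xy}}G_iR_{xy}\,d\mu .$$
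On $S_e$ the nearer endpoint is $e$, so $K_{xy}\le2\tau/\mu(B(e,\tau))$ there. Since $x$ and $y$ are Lebesgue points,
$$\int h_\tau K_{xy}\,d\mu\lesssim\sum_{e\in\{x,y\}}|u-u(e)|_{B(e,2\tau)}\longrightarrow0\qquad(\tau\to0).$$
Thus Lemma 3 applies to $(G_i)$ and yields
$$\operatorname{osc}(u,B)\lesssim r\liminf_i\,(g_i)_{3AB}+\frac{rM\varepsilon}{\mu(B)} .$$
Letting $\varepsilon\to0$ proves (iii). Together with Proposition 2, this shows that (i), (ii) and (iii) are equivalent.

## 6. The function spaces

Assume (iii). Put $u_r=U(\cdot,r)$ and $P_rg(z)=g_{B(z,r)}$. If $d(z,w)<r$, then $\mu(B(w,r))\le C_\mu\,\mu(B(z,r))$. So Tonelli gives $\|P_rg\|_1\le C_\mu\|g\|_1$. Also $|u_r|\lesssim P_r|u|$.

The linear operators $P_r$ and $u\mapsto u_r$ are therefore uniformly bounded on $L^1$. As $r\to0$, they converge in $L^1$ to the identity on compactly supported continuous functions, hence on all of $L^1$. By localization, $u_r\to u$ in $L^1_{\rm loc}$ whenever $u\in L^1_{\rm loc}$.

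Let $(g_i)$ be an AM-bound of $u\in L^1_{\rm loc}$. Apply (3) with $r$ constant and $z(t)$ an arbitrary curve parametrized by arc length, and use (iii). With $C_1\lesssim 1$, we find that
$$C_1\liminf_iP_{2\lambda r}\,g_i\ \text{ is an upper gradient of the locally Lipschitz function }u_r.\tag{8}$$

**Proof that $BV=BV_{AM}$.** By Fatou, the upper gradient in (8) has integral at most $C_1C_\mu\liminf_i\|g_i\|_1$. Letting $r\to0$ gives $\|Du\|\lesssim\|D_{AM}u\|$.

Conversely, let locally Lipschitz functions $v_i$, with 1-weak upper gradients $g_i$, converge to $u$ in $L^1_{\rm loc}$. Pass to a subsequence along which $\|g_i\|_1$ tends to its lower limit and $v_i\to u$ off a Borel null set $N$. For $\operatorname{Mod}_1$-a.e. curve, the curve has zero length in $N$, and each pair $(v_i,g_i)$ satisfies the upper gradient inequality on all its subcurves. Letting $i\to\infty$ gives (1) on every such curve. Hence $\|D_{AM}u\|\le\|Du\|$.

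**Proof that $N^{1,1}=N^{1,1}_{AM}$.** Every 1-weak upper gradient is AM-weak. This gives one inclusion and one inequality of norms.

Conversely, let $g\in L^1$ be an AM-weak upper gradient of $u\in L^1$. The constant sequence $g$ is then an AM-bound of $u$. Choose $r_j\to0$ so that $u_{r_j}\to u$ a.e. and $\sum_j\|P_{2\lambda r_j}g-g\|_1\le\|g\|_1$. By (8), the function
$$G=C_1\Big(g+\sum_j|P_{2\lambda r_j}g-g|\Big)$$
is an upper gradient of every $u_{r_j}$. It satisfies $\|G\|_1\le2C_1\|g\|_1$.

Put $\tilde u=\limsup_ju_{r_j}$ where this is finite, and $\tilde u=0$ elsewhere. Then $\tilde u=u$ a.e. Suppose $\gamma$ joins $z$ to $z'$ and $\int_\gamma G\,ds<\infty$. Since $|u_{r_j}(z)-u_{r_j}(z')|\le\int_\gamma G\,ds$ for all $j$, the upper limit is finite at both points or at neither. In both cases $|\tilde u(z)-\tilde u(z')|\le\int_\gamma G\,ds$.

So $G$ is an upper gradient of $\tilde u$, and $\|u\|_{N^{1,1}}\lesssim\|u\|_{N^{1,1}_{AM}}$. The theorem is proved. ∎

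## Appendix. Other readings of the definitions

Nothing here is used above.

**(a) Length without multiplicity.** Inequality (2) is the form proved in [DEKS, Theorem 3.7]. Definition 3.6 there has $\mathcal H^1(\gamma\cap E)$ in place of $\int_\gamma\chi_E\,ds$, for Borel sets $E$.

Our pencils satisfy that version too. By the area formula,
$$\mathcal H^1(\gamma\cap E)=\int_0^1\chi_E(\gamma(t))\,\chi_F(\gamma,t)\,|\dot\gamma|(t)\,dt,$$
where $F=\{(\gamma,t):\gamma(s)\ne\gamma(t)\text{ for all }s<t\}$ is a $G_\delta$ set. So this quantity is Borel in $\gamma$ and at most $\int_\gamma\chi_E\,ds$.

That version also still implies (i). A shortest curve from $x$ to $y$ inside the image of $\gamma$ is injective. Hence $|u(x)-u(y)|\le\int_{\operatorname{im}\gamma}g\,d\mathcal H^1$, and Lemma 3 applies as before.

**(b) Integrable bounds.** Suppose (iii) is assumed only for $u\in L^1$ and AM-bounds that are bounded in $L^1$. It still implies (i), with $2\lambda$ in place of $\lambda$.

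Indeed, we may assume that $|u|\le M$ and that $g$ is integrable on $2\lambda B$. Take a Lipschitz $\eta:X\to[0,1]$ equal to $1$ on $\lambda B$ and supported in $2\lambda B$. Apply (iii) to $\eta u$, which has the integrable upper gradient $g\chi_{2\lambda B}+M\operatorname{Lip}(\eta)\chi_{2\lambda B\setminus\lambda B}$.

**(c) Pointwise representatives.** We proved $N^{1,1}=N^{1,1}_{AM}$ as subspaces of $L^1$. This is also what the proof in [DEKS] gives, since it passes through $BV$.

A later result shows that no change of representative is needed. By [HMM, Theorem 4.4], in a complete doubling space satisfying (i), the codimension-one Hausdorff measure of a Borel set is comparable to the AM-modulus of the family of curves meeting it.

Let $u$ be Borel with an integrable AM-weak upper gradient, and take $\tilde u$ and $G$ from Section 6. Along AM-a.e. curve, $u$ and $\tilde u$ are continuous and agree a.e. Such a curve misses $E=\{u\ne\tilde u\}$. By the quoted theorem, for each $n$ we can cover $E$ by balls $B_{nj}$ of radii $r_{nj}<1/n$ with $\sum_j\mu(B_{nj})/r_{nj}<2^{-n}$.

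The function $\sum_{n,j}\chi_{2B_{nj}}/r_{nj}$ is integrable and has infinite integral on every nonconstant curve meeting $E$. These curves are therefore $\operatorname{Mod}_1$-null, and $G$ is a 1-weak upper gradient of $u$ itself.
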